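\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{innerthmintro}{Theorem}
\newenvironment{thmintro}[1]
{\renewcommand\theinnerthmintro{#1}\innerthmintro}
{\endinnerthmintro}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O_C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\contotal}{\mathfrak{Con}^\nu}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hig}{\mathrm{Higgs}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\App}{App}

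\begin{document}

\title[Gluing the moduli of connections on elliptic curves]
{A short proof of the gluing theorem for logarithmic connections on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fassarella, Loray and Muniz proved that the stable locus in the moduli space of
rank $2$ logarithmic connections with $n\geq1$ poles on an elliptic curve is glued
from copies of the $n$th power of an affine quadric surface. We give a shorter
proof. It replaces the classification of parabolic bundles by the fact that no
elliptic function has just one simple pole. We also show that one more chart of
the same kind covers the rest of the moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns rank $2$ logarithmic connections
$\nabla\colon E\to E\otimes\Omega^1_C(D)$ on a complex elliptic curve
$(C,w_\infty)$, where $D=t_1+\dots+t_n$ consists of $n\geq1$ distinct points.
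The setting is that of Fassarella, Loray and Muniz \cite{FLM}, in which two
things are fixed:
\begin{itemize}
\item the trace, a logarithmic connection $\zeta$ on $\det E=\OO(w_\infty)$;
\item the eigenvalues $\nu_i^+,\nu_i^-$ of each residue $\Res_{t_i}\nabla$. They
add up to $\Res_{t_i}\zeta$, their difference $\nu_i=\nu_i^+-\nu_i^-$ is nonzero, and
\begin{equation}\label{eq:generic}
\nu_1^{\epsilon_1}+\dots+\nu_n^{\epsilon_n}\notin\mathbb Z
\quad\text{for all }\epsilon\in\{+,-\}^n.
\end{equation}
\end{itemize}
Let $\contotal$ be the moduli space of these pairs $(E,\nabla)$. A choice of signs
$\epsilon$ selects the $\nu_i^{\epsilon_i}$-eigenline at each pole, and so gives a
quasi-parabolic bundle $\pi_\epsilon(E,\nabla)=(E,\pp^\epsilon(\nabla))$. The stable
locus $\contotal_{st}$ consists of the connections such that
$\pi_\epsilon(E,\nabla)$ is $\mu$-stable for some $\epsilon$ and some weight vector
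$\mu$. Write $S$ for $\PP^1\times\PP^1$ minus the diagonal, and
$\pi\colon S^n\to(\PP^1)^n$ for the product of the first projections. Our purpose is
to give a simple proof of the main theorem of \cite{FLM}.

\begin{thmintro}{A}[{\cite[Theorem A]{FLM}}]\label{thm:A}
Suppose that no $\nu_i$ belongs to $\{0,1,-1\}$. Then $\contotal_{st}$ is the union
of open subsets $\Con^\nu_{I,\epsilon}\simeq S^n$, indexed by the signs $\epsilon$
and the subsets $I\subset\{1,\dots,n\}$ of even cardinality. The transition maps
\[
\Psi^{\delta,\epsilon}_{J,I}\colon S^n\dashrightarrow S^n
\]
are birational. For $\delta=\epsilon$ they send fibers of $\pi_\epsilon$ onto fibers
of $\pi_\epsilon$.
\end{thmintro}

The charts are those of \cite{FLM}: a connection lies in $\Con^\nu_{I,\epsilon}$ when
the elementary transformation of $\pi_\epsilon(E,\nabla)$ at the poles indexed by $I$
is a stable vector bundle. One has to show that the charts cover the stable locus,
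and that each of them is a copy of $S^n$.

Section \ref{sect:parbun} settles the first point, and contains the main
simplification. In \cite[Lemmas 2.4, 2.6 and 3.9]{FLM}, indecomposable parabolic
bundles are sorted into three types by interpolation on split bundles. The signs are
then chosen anew, a subset $I$ is built for the second type, and the third type is
shown to be unstable. We use a single observation instead: \emph{if an endomorphism
moves a parabolic direction, then the elementary transformation along that direction
creates no new endomorphism}. Its proof is the computation of one trace. The subset
$I$ is then found by maximality. There are no cases, the signs do not change, and
the connection plays no role.

Section \ref{sect:logcon} settles the second point. On a simple bundle, the local
connections with given trace and residues form a torsor under a sheaf without
cohomology, so there is exactly one global such connection. This takes the place of
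the existence criterion of \cite{BDP}, or of the explicit Fuchsian systems, used in
\cite{FLM}. We also let the determinant change under elementary transformations,
which removes the square roots and the auxiliary rank one connections. The proof of
Theorem \ref{thm:A} ends in \S\ref{sub:glue}, and uses nothing that comes later.

In \S\ref{sub:unstable} we turn to the complement
$\ZZ_n=\contotal\setminus\contotal_{st}$. It was described in
\cite[Theorem 3.10]{FLM} by computing an Atiyah class and taking a quotient by the
additive group. We obtain a more precise result from one additional chart.

\begin{thmintro}{A$'$}\label{thm:Z}
For $n$ even, $\ZZ_n$ is empty. For $n$ odd, there is an open subset $U\simeq S^n$ of
$\contotal$ which contains $\ZZ_n$ as the union of four distinct fibers of $\pi$,
each isomorphic to $\CC^n$. Hence, under the hypothesis of Theorem \ref{thm:A},
finitely many copies of $S^n$ cover all of $\contotal$.
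\end{thmintro}

For completeness, Sections \ref{sect:comp}, \ref{sect:symp} and \ref{sect:app} use
the residues as coordinates to recover Theorems B, C and D of \cite{FLM}, which are
about the chart $I=\emptyset$.

Several earlier works are close to ours. For $n=2$ the charts are due to Fassarella
and Loray \cite{FL}, and Fern\'andez Vargas \cite{FV} showed that simple parabolic
bundles are stable for some weights. The genus zero counterpart is in \cite{LS}.
Elementary transformations of rank $2$ bundles on elliptic curves are listed
explicitly by Boozer \cite{Boozer}. Our trace argument is in the spirit of Mumford's
use of the residue theorem on orthogonal bundles \cite{Mumford}. The torsor argument
is that of Arinkin and Lysenko \cite[Proposition 3]{AL}, see also
\cite[Section 2]{FL}, with the whole residue prescribed instead of one eigenline.
Finally, the description of connections on a stable bundle by their residues, with
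the Kirillov--Kostant form as symplectic structure, is familiar from the elliptic
Schlesinger system, see \cite{CLOZ}.

\begin{remark}[Notation and background]\label{rem:background}
We put $D_I=\sum_{i\in I}t_i$, and $\mathfrak{sl}(E)$ denotes the sheaf of traceless
endomorphisms of $E$. No result of \cite{FLM} is used. Apart from textbook material,
the proofs of Theorems \ref{thm:A} and \ref{thm:Z} rely on two facts, both of which
are also taken as known in \cite{FLM}.
\begin{enumerate}
\item[(a)] The moduli space $\contotal$ is a smooth irreducible variety of dimension
$2n$. Its points are the isomorphism classes of connections, and an algebraic family
of connections defines a morphism to it. See
\cite[Theorem 2.1 and Section 5]{Inaba}, and \cite{Lame} for $n=1$.
\item[(b)] A rank $2$ bundle on $C$ is simple if and only if it is stable. There is no
such bundle of even degree, and exactly one with any given determinant of odd degree.
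See \cite{Atiyah} and \cite{Tu}.
\end{enumerate}
For $|I|$ even, $F_I$ denotes the stable bundle with determinant $\OO(w_\infty-D_I)$.
\end{remark}

\section{Parabolic vector bundles}\label{sect:parbun}

A quasi-parabolic bundle $(E,\pp)$ is a rank $2$ bundle with a line
$p_i\subset E_{t_i}$ for each $i$. It is \emph{simple} if the only endomorphisms of
$E$ preserving all the $p_i$ are the scalars. Given $\mu\in(0,1)^n$, it is
\emph{$\mu$-stable} if every line subbundle $L\subset E$ satisfies
\[
\Stab_\mu(L):=\deg E-2\deg L+\sum_{p_i\neq L_{t_i}}\mu_i-\sum_{p_i=L_{t_i}}\mu_i>0 .
\]

The elementary transformation of $(E,\pp)$ at $I\subset\{1,\dots,n\}$ is the subsheaf
\[
E_I=\ker\Big(E\longrightarrow\bigoplus_{i\in I}E_{t_i}/p_i\Big),
\qquad \det E_I=(\det E)(-D_I).
\]
Let $i\in I$, let $x$ be a local parameter at $t_i$, and let $(e_1,e_2)$ be a local
frame of $E$ with $e_1(t_i)\in p_i$. Then $(e_1,xe_2)$ is a local frame of $E_I$, and
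we let $q_i\subset(E_I)_{t_i}$ be the line spanned by $xe_2$. For $i\notin I$ we put
$q_i=p_i$. The operation $(E,\pp)\mapsto(E_I,\qq)$ is invertible: one recovers $E$ by
allowing sections of $E_I$ a simple pole in the direction $q_i$ at each $t_i$ with
$i\in I$.

We regard endomorphisms of $E_I$ as rational endomorphisms of $E$. The next lemma is
the key step.

\begin{lemma}\label{lem:trace}
Let $E'\subset E$ be the elementary transformation along a single line $p\subset E_t$.
If some $\phi\in\End(E)$ does not preserve $p$, then $\End(E')\subset\End(E)$.
\end{lemma}

\begin{proof}
Let $\psi\in\End(E')$. In a frame $(e_1,e_2)$ of $E$ as above,
\[
\phi=\begin{pmatrix}*&*\\ \gamma&*\end{pmatrix},\qquad
\psi=\begin{pmatrix}*&b/x\\ *&*\end{pmatrix},
\]
where $b$, $\gamma$ and the entries $*$ are regular at $t$, and $\gamma(t)\neq0$. The
function $\tr(\phi\psi)$ is regular on $C\setminus\{t\}$, and its polar part at $t$ is
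$\gamma(t)b(t)/x$. No elliptic function has just one simple pole, so $b(t)=0$. Thus
$\psi$ is regular on $E$.
\end{proof}

\begin{prop}\label{prop:cover}
For a quasi-parabolic bundle $(E,\pp)$ with $\det E=\OO(w_\infty)$, the following are
equivalent:
\begin{enumerate}
\item $(E,\pp)$ is $\mu$-stable for some $\mu$;
\item $(E,\pp)$ is simple;
\item $E_I\simeq F_I$ for some $I$ of even cardinality.
\end{enumerate}
\end{prop}

\begin{proof}
$(2)\Rightarrow(3)$. Choose $I$ maximal among the subsets with
$\End(E_I)\subset\End(E)$; the empty set is one of them. Let $\phi\in\End(E_I)$. For
$i\in I$ it preserves $p_i$, which is the image of $(E_I)_{t_i}\to E_{t_i}$. For
$i\notin I$ it also preserves $p_i$, since otherwise Lemma \ref{lem:trace} would give
$\End(E_{I\cup\{i\}})\subset\End(E_I)$, against maximality. So $\phi$ is a scalar, and
$E_I$ is simple. By Remark \ref{rem:background}(b), $|I|$ is even and $E_I\simeq F_I$.

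The other two implications are standard, and we recall why they hold.

$(3)\Rightarrow(1)$. Put $\mu_i'=1-\mu_i$ for $i\in I$ and $\mu'_i=\mu_i$ otherwise.
Let $L\subset E$ be a line subbundle and $L'=L\cap E_I$. Near $t_i$, $i\in I$, either
$L$ passes through $p_i$ and $L'=L$ avoids $q_i$, or $L$ avoids $p_i$ and
$L'=L(-t_i)$ passes through $q_i$. Hence $\Stab_\mu(L)=\Stab_{\mu'}(L')$. If
$\sum\mu'_i<1$, this number has the sign of the odd integer $\deg E_I-2\deg L'$. For
such weights, $(E,\pp)$ is therefore $\mu$-stable exactly when $E_I$ is stable.

$(1)\Rightarrow(2)$. From a nonscalar endomorphism of $(E,\pp)$ we get one of rank
one by subtracting an eigenvalue. It factors through a nonzero map $E/K\to L$, where
$K$ and $L$ are line subbundles. This map vanishes at each $t_i$ where $p_i$ is
neither $K_{t_i}$ nor $L_{t_i}$. If there are $m$ such points, then
\[
\Stab_\mu(K)+\Stab_\mu(L)\leq2(\deg E-\deg K-\deg L)+2m\leq0,
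\]
so $(E,\pp)$ is not $\mu$-stable.
\end{proof}

For $|I|$ even, let $\Bun^I$ be the set of isomorphism classes of pairs $(E,\pp)$ with
$E_I\simeq F_I$. As we just saw, it is the moduli space for the chamber
$\sum\mu_i'<1$, so the notation agrees with \cite{FLM}. The automorphisms of $F_I$ are
scalars, so the lines $\qq$ identify $\Bun^I$ with
$\prod_i\PP\big((F_I)_{t_i}\big)\simeq(\PP^1)^n$.

\section{Logarithmic connections}\label{sect:logcon}

All connections below are logarithmic, with poles in $D$.

\subsection{Connections on a simple bundle}

\begin{lemma}\label{lem:res}
Let $F$ be a simple rank $2$ bundle and $\xi$ a connection on $\det F$. Taking residues
is an isomorphism of affine spaces
\[
\{\text{connections on $F$ with trace }\xi\}\ \xrightarrow{\ \sim\ }\
\prod_{i=1}^n\{A_i\in\End(F_{t_i})\mid \tr A_i=\Res_{t_i}\xi\}.
\]
\end{lemma}

\begin{proof}
The map is affine, so it suffices to show that it is bijective. Fix the $A_i$.
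Connections with these residues and trace $\xi$ exist locally. Indeed, in a local frame
where $\xi=d+\eta$, take $d+\frac12\eta\,\mathrm{id}$, and near $t_i$ add the traceless
part of $A_i$ times $dx/x$. The local solutions form a torsor under
$\mathfrak{sl}(F)\otimes\Omega^1_C\simeq\mathfrak{sl}(F)$. This bundle has $H^0=0$
because $F$ is simple. It has degree $0$, so $H^1=0$ by Riemann--Roch. Hence the torsor
has exactly one global section.
\end{proof}

\subsection{Description of \texorpdfstring{$\contotal_{st}$}{the stable locus}}
\label{sub:glue}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\Con^\nu_{I,\epsilon}=\pi_\epsilon^{-1}(\Bun^I)$. By Proposition \ref{prop:cover},
\begin{equation}\label{eq:cover}
\contotal_{st}=\bigcup_{I,\epsilon}\Con^\nu_{I,\epsilon}.
\end{equation}

Fix $I$ and $\epsilon$. At $t_i$, $i\in I$, the change of frame from $(e_1,e_2)$ to
$(e_1,xe_2)$ acts on connections by
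\begin{equation}\label{eq:gauge}
d+\begin{pmatrix}a&b\\ xc&f\end{pmatrix}\frac{dx}{x}
\quad\longleftrightarrow\quad
d+\begin{pmatrix}a&xb\\ c&f+1\end{pmatrix}\frac{dx}{x},
\end{equation}
with $a,b,c,f$ regular. So connections on $E$ whose residues preserve $\pp$ are the
same as connections on $E_I$ whose residues preserve $\qq$. Under this correspondence,
the points of $\Con^\nu_{I,\epsilon}$ become the connections on $F_I$ whose trace is the
restriction of $\zeta$ to $\OO(w_\infty-D_I)$ and whose eigenvalues are
\[
(\nu_i^{-\epsilon_i}+1,\ \nu_i^{\epsilon_i})\ \text{ for } i\in I,\qquad
(\nu_i^{\epsilon_i},\ \nu_i^{-\epsilon_i})\ \text{ for } i\notin I .
\]
This is a bijection. Indeed, the two numbers in each pair are distinct by hypothesis,
so $q_i$ is recovered as the eigenline of the first; and the automorphisms of $F_I$,
being scalars, act trivially on connections.

A $2\times2$ matrix with given distinct eigenvalues amounts to its ordered pair of
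eigenlines, which is an arbitrary point of $S$. By Lemma \ref{lem:res}, the above
connections on $F_I$ thus form an algebraic family, parametrized bijectively by $S^n$.
The inverse elementary transformation of this family gives an injective morphism
\[
u_{I,\epsilon}\colon S^n\longrightarrow\contotal
\]
with image $\Con^\nu_{I,\epsilon}$. Both varieties are smooth and irreducible of
dimension $2n$, so $u_{I,\epsilon}$ is an open immersion by Zariski's main theorem.

Any two charts meet, since $\contotal$ is irreducible. Hence
$\Psi^{\delta,\epsilon}_{J,I}=u_{J,\delta}^{-1}\circ u_{I,\epsilon}$ is birational. By
construction $\pi_\epsilon\circ u_{I,\epsilon}$ is the projection
$\pi\colon S^n\to(\PP^1)^n\simeq\Bun^I$. For $\delta=\epsilon$ the two charts overlap in
$\pi_\epsilon^{-1}(\Bun^I\cap\Bun^J)$, and the transition map sends the fiber over a
parabolic bundle in one chart onto the fiber over the same bundle in the other.
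\end{proof}

\begin{remark}
Our definition of $\contotal_{st}$ is the one in the introduction of \cite{FLM}.
Section 3 of that paper defines it as the right-hand side of \eqref{eq:cover}, so both
readings of the theorem are proved. The proof also applies to an arbitrary determinant
$\Lambda$, using the subsets $I$ for which $\deg\Lambda-|I|$ is odd.
\end{remark}

\subsection{The unstable locus}\label{sub:unstable}

From now on the values $\nu_i=\pm1$ are allowed. For a line subbundle $L\subset E$, a
connection induces an $\OO$-linear map
\[
\sigma_L\colon L\longrightarrow(E/L)\otimes\Omega^1_C(D),
\]
which vanishes at $t_i$ exactly when $L_{t_i}$ is an eigenline of the residue. The
next lemma uses only \eqref{eq:generic}, so it remains valid after elementary
transformations.

\begin{lemma}\label{lem:irred}
The map $\sigma_L$ is nonzero. If every $L_{t_i}$ is an eigenline, then $L$ is not a
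direct summand of $E$.
\end{lemma}

\begin{proof}
If either claim failed, restriction or projection would give a connection on $L$ with
residues $\nu_i^{\epsilon_i}$ for some $\epsilon$. Their sum would be $-\deg L$, against
\eqref{eq:generic}.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 3.9]{FLM}}]\label{lem:oper}
A connection $(E,\nabla)\in\contotal$ lies in $\ZZ_n$ if and only if $E$ has a line
subbundle $L$ with $E/L\simeq L(-D)$.
\end{lemma}

\begin{proof}
Given such an $L$, the composite $E\to L(-D)\to E$ is a nonzero endomorphism vanishing
on $D$. So no parabolic structure on $E$ is simple, and Proposition \ref{prop:cover}
applies.

Conversely, let $(E,\nabla)\in\ZZ_n$. Then $E$ is not stable, so it has a line subbundle
$L$ whose quotient $M$ has smaller degree. Choose $\epsilon$ so that
$\pp=\pp^\epsilon(\nabla)$ avoids $L$. By Proposition \ref{prop:cover}, $(E,\pp)$ has a
nonscalar endomorphism. It preserves $L$, since $\mathrm{Hom}(L,M)=0$, and after
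subtracting a scalar it kills $L$. We get a nonzero map $\phi\colon M\to E$ with
$\phi(M_{t_i})\subset p_i$. The composite $M\to E\to M$ is zero, since otherwise
$\phi(M)$ would be a direct summand passing through every $p_i$. So $\phi$ maps $M$ to
$L$, and it vanishes on $D$ because $p_i\cap L_{t_i}=0$. We now have nonzero maps
$M(D)\to L$ and $\sigma_L\colon L\to M(D)$. Hence $L\simeq M(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
In Lemma \ref{lem:oper} we have $2\deg L=n+1$, so $\ZZ_n$ is empty for $n$ even. Let $n$
be odd, and label the eigenvalues so that $\operatorname{Re}\nu_i\leq0$. Given
$(E,\nabla)$, define
\[
E''\subset E'\subset E
\]
by transforming first at every $t_i$ along the $\nu_i^+$-eigenline, and then once more
at $t_1$ along the $\nu_1^+$-eigenline of $E'$. By \eqref{eq:gauge}, a transformation
keeps $\nu_i^+$ and adds $1$ to the other eigenvalue. The two therefore stay distinct,
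and both steps are invertible. Let $q_i'\subset E'_{t_i}$ and $q_i''\subset E''_{t_i}$
be the eigenlines of the eigenvalue other than $\nu_i^+$. Let $F$ be the stable bundle
with determinant $\OO(w_\infty-D-t_1)$. Exactly as in \S\ref{sub:glue}, the connections
with $E''\simeq F$ form an open subset $U\simeq S^n$, on which
$\pi=(q_1'',\dots,q_n'')$.

There are four line bundles $N$ with $N^2(t_1)\simeq\det F$. For each of them
$F\otimes N^{-1}$ is stable of degree one, so it has one nonzero section up to scalars,
and this section vanishes nowhere. Thus $N$ is a subbundle of $F$ in a unique way. We
claim that $\ZZ_n$ is the union of the fibers of $\pi$ over the points
$(N_{t_1},\dots,N_{t_n})$.

Let $(E,\nabla)\in\ZZ_n$, with $L$ as in Lemma \ref{lem:oper}. Then $\sigma_L$ is a
nonzero map between isomorphic line bundles, so no $L_{t_i}$ is an eigenline. Therefore
$L\cap E'=L(-D)$ passes through every $q_i'$, and $N:=L\cap E''=L(-D-t_1)$ passes
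through every $q_i''$. By Lemma \ref{lem:irred}, the extension
\[
0\longrightarrow N\longrightarrow E''\longrightarrow N(t_1)\longrightarrow0
\]
does not split. A line subbundle of degree greater than $\deg N$ would split it, so
$E''$ is stable. Thus $(E,\nabla)$ lies in $U$, in the fiber attached to $N$.

Conversely, take a connection in that fiber. The saturation of $N$ in $E'$ is
$N'=N(t_1)$, and $E'/N'\simeq N'$. So $\sigma_{N'}$ is a section of $\Omega^1_C(D)$. Its
residues at $t_2,\dots,t_n$ vanish, hence so does its residue at $t_1$. This means that
$N'_{t_1}$ is an eigenline. It is not the $\nu_1^+$-eigenline, because
$N'\not\subset E''$. So $N'$ passes through every $q_i'$, and its saturation in $E$ is
$L=N'(D)$, with $E/L\simeq L(-D)$. By Lemma \ref{lem:oper}, the claim follows.

The four fibers are distinct, because $L$ is the unique destabilizing subbundle of $E$
and determines $N$. Each is a product of $n$ copies of $\PP^1$ minus a point.
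\end{proof}

\section{Compactification}\label{sect:comp}

In the remaining sections we take $I=\emptyset$. We write $E_1=F_\emptyset$ and
$\Bun=\Bun^\emptyset$, and $\pi_+\colon\Con^\nu\to\Bun$ is the corresponding chart with
all signs equal to $+$. Fix a basis in each fiber $(E_1)_{t_i}$, and let $z_i$ be the
resulting coordinates on $\Bun\simeq(\PP^1)^n$.

A $\lambda$-connection on $E_1$ is $\lambda$ times a connection of trace $\zeta$ if
$\lambda\neq0$, and a section of $\mathfrak{sl}(E_1)\otimes\Omega^1_C(D)$ if $\lambda=0$.
Let $A_i$ be the traceless part of its residue at $t_i$. By Lemma \ref{lem:res}, the
coordinates $(\lambda,A_1,\dots,A_n)$ identify the vector space of all
$\lambda$-connections with $\CC\oplus\mathfrak{sl}_2^{\,n}$. Those compatible with $\pp$
and with the eigenvalues form the subspace
\begin{equation}\label{eq:E}
\mathcal E_\pp=\big\{(\lambda,A_1,\dots,A_n)\ \big|\
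A_iv=\tfrac12\lambda\nu_i\,v\ \text{ for all $i$ and all } v\in p_i\big\}.
\end{equation}
These are the fibers of a vector bundle $\mathcal E$ of rank $n+1$ on $\Bun$. The
equation $\lambda=0$ defines the subbundle $\Hig$ of parabolic Higgs fields.

\begin{thm}[{\cite[Theorem B]{FLM}}]
The projective bundle $\overline{\Con^\nu}=\PP(\mathcal E)$ contains $\Con^\nu$ as the
complement of the divisor $\PP\Hig$. Up to isomorphism, the inclusion
$\PP\Hig\subset\PP(\mathcal E)$ depends only on $(\nu_1,\dots,\nu_n)$.
\end{thm}

\begin{proof}
The complement of $\PP\Hig$ is the affine bundle $\{\lambda=1\}$, which is $\Con^\nu$.
The equations \eqref{eq:E} involve no data other than the $\nu_i$.
\end{proof}

\section{Symplectic structure}\label{sect:symp}

We recall the \v Cech definition of the symplectic form $\omega$, see
\cite[Section 7]{Inaba}, for the covering of $C$ by $C\setminus D$ and disjoint discs
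around the $t_i$. A tangent vector at $(E,\nabla)$ is given by three traceless data: a
variation $v_0$ of $\nabla$ on $C\setminus D$; variations $v_i$ on the discs, whose
residues kill the $\nu_i^+$-eigenlines; and infinitesimal gluing maps $u_i$ on the
punctured discs, with $v_i-v_0=\nabla u_i$. Up to a universal nonzero constant,
\begin{equation}\label{eq:omega}
\omega\big((u,v),(u',v')\big)=\sum_i\Res_{t_i}\tr(v_0u_i'-u_iv_i').
\end{equation}

\begin{thm}[{\cite[Theorem C]{FLM}}]
Let $\Phi\colon(\Con^\nu,\omega)\to(\Con^{\tilde\nu},\tilde\omega)$ be a symplectic
isomorphism with $\pi_+\circ\Phi=\phi\circ\pi_+$ for an automorphism $\phi$ of $\Bun$.
Then $(\tilde\nu_1,\dots,\tilde\nu_n)$ is a permutation of $(\nu_1,\dots,\nu_n)$.
\end{thm}

\begin{proof}
A tangent vector to $\Con^\nu$ is a section $\theta$ of
$\mathfrak{sl}(E_1)\otimes\Omega^1_C(D)$ with residues of the form $[X_i,A_i]$,
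$X_i\in\mathfrak{sl}_2$. Extend $X_i$ to a holomorphic section $u_i$ of
$\mathfrak{sl}(E_1)$ on the $i$th disc. The vector is then represented by these $u_i$,
by $v_0=\theta$ and by $v_i=\theta+\nabla u_i$. Here $v_i$ is holomorphic, since its
residue is $[X_i,A_i]+[A_i,X_i]=0$. So \eqref{eq:omega} becomes
\[
\omega(\theta,\theta')=\sum_i\tr\big([X_i,A_i]X_i'\big).
\]
The $i$th term is a nonzero $\mathrm{SL}_2$-invariant form on the $i$th factor $S$, and it
is linear in $\nu_i$. As $\mathrm{SL}_2$ acts transitively on $S$, in coordinates
$(z_i,y_i)$ on that factor we get
\[
\omega=c\sum_i\nu_i\,\frac{dz_i\wedge dy_i}{(z_i-y_i)^2}
\]
for a universal constant $c\neq0$. The map $\pi_+$ is a homotopy equivalence, with
smooth section $y_i=-1/\bar z_i$. On this section the $i$th fraction restricts to
$dz_i\wedge d\bar z_i/(1+|z_i|^2)^2$. Hence the de Rham class of $\omega$ is a universal
nonzero multiple of $\pi_+^*\sum\nu_ih_i$, where $h_i\in H^2(\Bun,\CC)$ is the class of
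$\{z_i=0\}$. The hypothesis now gives $\sum\tilde\nu_i\,\phi^*h_i=\sum\nu_ih_i$, and
every automorphism of $(\PP^1)^n$ permutes the basis $h_1,\dots,h_n$.
\end{proof}

\section{Apparent map}\label{sect:app}

Let $s$ span $H^0(E_1)$; it defines a subbundle $\OO\subset E_1$. The apparent map
$\App$ sends a $\lambda$-connection $\nabla$ to the divisor of
$\nabla s\wedge s\in H^0(\det E_1\otimes\Omega^1_C(D))$. The proof below is essentially
that of \cite{FLM}, written in the coordinates \eqref{eq:E}.

\begin{thm}[{\cite[Theorem D]{FLM}}]
The rational map
\[
\pi_+\times\App\colon\overline{\Con^\nu}\dashrightarrow\Bun\times|\OO(w_\infty+D)|
\]
is birational, and it is regular on $\Con^\nu$. On the fiber over $\pp$ its projective
rank is the number of indices $i$ with $s(t_i)\notin p_i$.
\end{thm}

\begin{proof}
On $\mathcal E_\pp$, the map $\nabla\mapsto\nabla s\wedge s$ is linear, between spaces
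of dimension $n+1$. By Lemma \ref{lem:irred} its kernel lies in $\{\lambda=0\}$, which
gives regularity on $\Con^\nu$. Let $\theta\in\Hig_\pp$; its residues $A_i$ are
nilpotent. If $\theta s\wedge s=0$, then $s(t_i)$ is an eigenvector of $A_i$, so
$A_is(t_i)=0$ for all $i$. Conversely, these conditions put $\theta s$ in
$H^0(E_1\otimes\Omega^1_C)=s\otimes H^0(\Omega^1_C)$, so that $\theta s\wedge s=0$. Each
$A_i$ ranges over a line, and $A_is(t_i)=0$ means that $A_i=0$ or $s(t_i)\in p_i$. The
kernel therefore has dimension $\#\{i\mid s(t_i)\in p_i\}$. This gives the rank, and
shows that the map is an isomorphism on the general fiber.
\end{proof}

\end{document}
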